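\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}{\medbreak \noindent {\bf Proof~---}}
                       {\hfill $\square$ \medbreak}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}

\title{\bfseries A computation by hand of the Shimura cover~$\XX_0(2) \to \XX(1)$
over the cubic field of discriminant~$13^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\footnotesize {\bfseries Summary ---} Hallouin found the canonical model of the
cover~$\XX_0(2) \to \XX(1)$ attached to the cubic field of discriminant~$13^2$ by specializing the
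universal family over a Hurwitz space. We derive the same equations directly. A coordinate
on~$\XX(1)$ is written as a Schwarzian derivative, and three terms of its Taylor expansion determine
the cover. We then recover the coordinates of three rational CM points.
\end{quote}

\section*{Introduction}

Let~$K$ be the cyclic cubic field of discriminant~$13^2$, and consider the quaternion algebra over~$K$
ramified only at two real places. Elkies~\cite{Elkies} showed that the associated Shimura
curves~$\XX(1)$ and~$\XX_0(2)$ have genus~$0$ and~$1$, and asked for the degree~$9$ map between them.
Hallouin answered this question in~\cite{Hallouin}. His proof, the only one we know of, starts from
the one-parameter family of $PSL_2(\FF_8)$-covers whose computation is the subject of his earlier
paper~\cite{Hurwitz}. He uses the class fields of the elliptic points to descend the cover to~$\QQ$
and to show that the involution~$w_2$ fixes the three elliptic points of~$\XX_0(2)$. This property
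singles out one member of the family, after a calculation over a sextic extension of~$\QQ(T)$ whose
formulas are too large to print.

Here we keep Hallouin's idea of exploiting these three fixed points, but we need no Hurwitz space, no
class field of a CM point and no computer. Up to a scalar, $\XX(1)$ carries a single modular form of
weight~$4$, and differentiating it produces a coordinate~$t$ on~$\XX(1)$. The involution~$w_2$
(see~\S\ref{s_curves}) forces this form to have a very simple expression on~$\XX_0(2)$. We thus get
a closed formula for the degree~$9$ function~$t$, with five unknown constants. One of them is a choice
of scale, and the other four are found from linear equations (see~\S\ref{s_solving}).

The use of the commensurator to control the Schwarzian equation of a Shimura curve goes back to
Ihara~\cite{Ihara}. Elkies~\cite{Elkies_SCC} and Tu~\cite{Tu} compute such equations from explicit
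covers, whereas we use the Schwarzian to find the cover. Its invariance under Atkin--Lehner involutions
is also used by Geng~\cite{Geng} in genus one and two. Differential identities on a genus one curve
are the starting point of~\cite[\S2]{Elkies}, and Yang~\cite{Yang} computes modular equations from
the Schwarzian equation and the Hecke action on modular forms.

\section{The Shimura curves and the involution~$w_2$} \label{s_curves}

Let~$B$ be the quaternion algebra above, $\OO$ a maximal order and~$\OO^1$ its group of elements of
reduced norm~$1$. Through the split real place, $K$ is a subfield of~$\RR$ and the elements of~$B$ of
positive norm act on the upper half-plane~$\HH$. Put~$\Gamma(1) = \OO^1/\{\pm1\}$. The prime~$2$ is
inert in~$K$. We identify the completion of~$\OO$ at~$2$ with~$M_2(\ZZ_8)$, where~$\ZZ_8$ is the
unramified cubic extension of~$\ZZ_2$. Let~$\Gamma_0(2) \subset \Gamma(1)$ consist of the elements
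that are upper triangular modulo~$2$, and put
$$
\XX(1) = \Gamma(1) \backslash \HH, \qquad \XX_0(2) = \Gamma_0(2) \backslash \HH.
$$

\medbreak

{\bfseries\noindent Background.}
We take for granted three facts, from which~\cite{Hallouin} also starts. Recall that~$K$ has narrow
class number~$1$.
\begin{enumerate}
\item[(A)] The curve~$\XX(1)$ is compact of genus~$0$. It has one elliptic point~$P_0$ of order~$3$,
three elliptic points~$P_1,P_2,P_3$ of order~$2$, and no other \cite[pp.~314--315]{Elkies}.
\item[(B)] Reduction modulo~$2$ maps~$\OO^1$ onto~$SL_2(\FF_8) = PSL_2(\FF_8)$, by strong
approximation \cite[Ch.~III]{Vigneras}.
\item[(C)] The canonical models of the two curves, and the map between them, are defined over~$K$
(\cite{Shimura}; see also~\cite[\S1]{Carayol}).
\end{enumerate}
We work over~$\CC$ until Theorem~\ref{main}, the only place where~(C) is used. The next statement
is known from~\cite{Elkies,Hallouin}; we prove it without descent.

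\begin{prop} \label{involution}
The cover~$\XX_0(2) \to \XX(1)$ has degree~$9$, geometric Galois group~$PSL_2(\FF_8)$ and
ramification~$(3^3, 2^4 \cdot 1, 2^4 \cdot 1, 2^4 \cdot 1)$ above~$P_0,\dots,P_3$. The curve~$\XX_0(2)$
has genus~$1$. Its elliptic points are the unramified points~$Q_1,Q_2,Q_3$ above~$P_1,P_2,P_3$, and
the Atkin--Lehner involution~$w_2$ fixes each of them, with derivative~$-1$.
\end{prop}

\begin{proof}
By~(B), the monodromy is the action of~$SL_2(\FF_8)$ on~$\PP^1(\FF_8)$. An element of~$\OO^1$ of
order~$3$ has trace~$-1$, so its reduction still has order~$3$. It fixes no point, since the
stabilizers have order~$56$. If~$\gamma \in \OO^1$ satisfies~$\gamma^2 = -1$, then~$1+\gamma$ has
norm~$2$ and so is not in~$2\OO$. Hence~$\gamma$ reduces to a nontrivial unipotent matrix, which fixes
exactly one point. This gives the ramification and the elliptic points, and the Riemann--Hurwitz
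formula gives the genus.

Let~$W$ be the set of elements of~$\OO$ of norm~$2$ that are strictly upper triangular modulo~$2$.
They are units at the odd primes. At~$2$ they lie in~$\Pi I$, where
$\Pi = \left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$ and~$I \subset GL_2(\ZZ_8)$ is the
group of matrices that are upper triangular modulo~$2$. As~$\Pi$ normalizes~$I$ and~$\Pi^2 = 2$, any
$\delta,\delta' \in W$ normalize~$\Gamma_0(2)$ and satisfy~$\delta\delta'/2 \in \Gamma_0(2)$. So all
the elements of~$W$ induce the same automorphism of~$\XX_0(2)$, of square~$1$; this is~$w_2$.

Now let~$\gamma$, with~$\gamma^2 = -1$, generate the stabilizer in~$\Gamma_0(2)$ of a point of~$\HH$
above~$Q_i$. Its reduction is unipotent and upper triangular, so~$1+\gamma \in W$. Since
$(1+\gamma)^2 = 2\gamma$, this element is a quarter turn about that point. It induces a half turn
about~$Q_i$.
\end{proof}

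Consequently~$w_2$ acts by~$-1$ on the holomorphic differentials, it has exactly one more fixed
point~$Q_0$, and~$\XX_0(2)/w_2$ is a projective line. We call a function even or odd according to its
behavior under~$w_2$. We shall use twice the following remark: \emph{an even function with at most
simple poles at~$Q_1,Q_2,Q_3$, and no other pole, is constant}. Indeed, its order at each~$Q_i$ is even.

\section{Solving for the cover} \label{s_solving}

{\bfseries\noindent A coordinate on~$\XX(1)$.}
Up to a scalar, there is a unique quadratic differential~$\Omega$ on~$\XX(1)$ with simple poles
at~$P_0,\dots,P_3$ and no other pole. It has no zero. Ramification of index~$n$ turns a simple pole of
a quadratic differential into a point of order~$n-2$. Hence on~$\XX_0(2)$ the poles of~$\Omega$
are~$Q_1,Q_2,Q_3$, and they are simple. On~$\HH$ we have~$\Omega = F(\tau)\,d\tau^2$, where~$F$ is
holomorphic, with simple zeros above~$P_0$ and no other zero. Put
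$$
t = \frac{8FF_{\tau\tau} - 10F_\tau^2}{F^3},
$$
where subscripts denote derivatives. The numerator is a multiple of the second Rankin--Cohen bracket
of~$F$ with itself~\cite{Zagier}.

Let~$z$ be any local coordinate, write~${}' = d/dz$, and let
$\{u,z\} = (u''/u')' - \frac12 (u''/u')^2$ be the Schwarzian derivative. If locally
$\Omega = du^2 = h\,dz^2$, then $16\{u,z\} = (8hh''-10h'^2)/h^2$. In particular~$t = 16\{u,\tau\}/F$,
and the chain rule $\{u,z\} = \{u,\tau\}\tau'^2 + \{\tau,z\}$ becomes
\begin{equation} \label{chain}
t\,h^3 = 8hh'' - 10h'^2 - 16\{\tau,z\}\,h^2.
\end{equation}

\begin{prop} \label{coordinate}
The function~$t$ is a coordinate on~$\XX(1)$ with its pole at~$P_0$. If~$p$ is the monic cubic with
roots~$t(P_1),t(P_2),t(P_3)$, then
\begin{equation} \label{ode}
dt^2 = -\tfrac{9}{10}\,p(t)\,\Omega.
\end{equation}
\end{prop}

\begin{proof}
M\"obius maps have zero Schwarzian, so~(\ref{chain}) with~$z = \gamma\tau$ shows that~$t$ is invariant
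under every~$\gamma \in \Gamma(1)$. It is holomorphic where~$F \neq 0$. At a point~$\tau_0$ above~$P_0$
we have $F \sim \kappa(\tau-\tau_0)$ with~$\kappa \neq 0$, and
$t \sim -10\kappa^{-1}(\tau-\tau_0)^{-3}$. So on~$\XX(1)$ the function~$t$ has a single pole, which
is simple. Therefore~$dt^2/p(t)$ is a constant multiple of~$\Omega$, and the constant is read off from
$t_\tau^2/t^3 \sim -\frac{9}{10}\kappa(\tau-\tau_0)$.
\end{proof}

In particular, the three values~$t(Q_i) = t(P_i)$, $i = 1,2,3$, are finite and distinct.

\medbreak

{\bfseries\noindent The shape of the cover.}
We now apply~(\ref{chain}) on~$\XX_0(2)$, taking for~$dz$ a holomorphic differential.

\begin{prop} \label{shape}
The curve~$\XX_0(2)$ has an equation
$$
y^2(cx+e) = A(x), \qquad A(x) = x^3+ax+b,
$$
where~$A$ has the distinct roots~$x(Q_1),x(Q_2),x(Q_3)$ and~$w_2(x,y) = (x,-y)$. We have
$\Omega = (1+1/y)\,dz^2$ with~$dz = y\,dx/A$. Moreover, there is a constant~$q$ such that
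\begin{equation} \label{formula}
\begin{split}
2t\,(1+y)^3 = {}& (2-3y)R - (15cx^2+21ex-2ac)\,y \\
&+ 8(3ex-ac)\,y^2 - 5c^2y^3 + q\,y(1+y)^2,
\end{split}
\end{equation}
where~$R = A_x^2 - 9xA = -3ax^2-9bx+a^2$.
\end{prop}

\begin{proof}
Let~$dz$ be a nonzero holomorphic differential. The Schwarzian~$\{\tau,z\}$ is a well-defined function
on~$\XX_0(2)$, holomorphic outside~$Q_1,Q_2,Q_3$. It is even, because~$w_2$ acts on~$\tau$ by a M\"obius
map. If~$z$ vanishes at one of these three points, then a M\"obius transform of~$\tau$ is~$z^{1/2}$
times a unit there, so $\{\tau,z\} \sim 3/(8z^2)$.

Write~$\Omega = h\,dz^2$. By the remark ending~\S\ref{s_curves}, the even part of~$h$ is constant. If it
were zero, $t$ would be odd by~(\ref{chain}), and the three values~$t(Q_i)$ would all vanish. So we can
scale~$dz$ to get~$h = 1+k$, where~$k$ is odd, with simple poles at~$Q_1,Q_2,Q_3$ and no other pole.

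The differential~$k\,dz$ is invariant under~$w_2$. On the line~$\XX_0(2)/w_2$ it has three simple poles
and no other, hence exactly one zero. Choose a coordinate~$x$ on this line with its pole at that zero.
After an affine change of~$x$, we have~$k\,dz = dx/A$ with~$A = x^3+ax+b$. The double cover of the
$x$-line is branched at the roots of~$A$ and at~$x(Q_0)$, so $dz^2 = dx^2/\bigl((cx+e)A\bigr)$ for
some constants~$c,e$ (with~$c = 0$ if~$x(Q_0) = \infty$). Thus~$k^2A = cx+e$, and~$y = 1/k$ gives the
announced equation.

Differentiating~$k^2A = cx+e$ with~$x' = kA$ yields
\begin{equation} \label{kprime}
2k' = c - k^2A_x.
\end{equation}
Square this relation, and also differentiate it. Since~$k^2A_x^2 = 9x(cx+e) + k^2R$, we obtain
\begin{align*}
4k'^2 &= c^2 + (3cx^2+9ex-2ac)\,k^2 + Rk^4, \\
2k'' &= (3ex-ac)\,k + Rk^3.
\end{align*}
The first line shows that~$Rk^2 \sim 4/z^2$ at each pole of~$k$. The even
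function $Rk^2 = (cx+e)R/A$ has no other pole, as~$\deg R \leq 2$. By the same remark as before,
$q = 3Rk^2 - 32\{\tau,z\}$ is constant. Now~(\ref{chain}) reads
$$
2t\,(1+k)^3 = 16(1+k)k'' - 20k'^2 + (q-3Rk^2)(1+k)^2.
$$
On substituting for~$k''$ and~$k'^2$, the terms in~$Rk^4$ cancel, and multiplication by~$y^3$
gives~(\ref{formula}).
\end{proof}

{\bfseries\noindent The constants.}
It remains to compare~(\ref{formula}) with the differential equation~(\ref{ode}).

\begin{prop} \label{constants}
We have~$b \neq 0$ and
$$
c = \tfrac{153}{25}\,a, \qquad e = -\tfrac{27}{5}\,b, \qquad q = -\tfrac{1701}{25}\,a^2,
\qquad 1024\,a^3 + 351\,b^2 = 0.
$$
\end{prop}

\begin{proof}
Let~$\xi$ be any root of~$A$, and expand $t = t_0+t_1y+t_2y^2+\cdots$ at the point~$Q_i = (\xi,0)$.
There $x = \xi + (c\xi+e)y^2/A_x(\xi) + O(y^4)$. As~$R_x = 3xA_x-9A$, it follows that
$R(x) = R(\xi) + 3\xi(c\xi+e)y^2 + O(y^4)$. So~(\ref{formula}) gives
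\begin{align}
t_0 &= A_x(\xi)^2 = -3a\xi^2-9b\xi+a^2, \label{order0} \\
2t_1+9t_0 &= -15c\xi^2-21e\xi+2ac+q, \label{order1} \\
t_2+3t_1+3t_0 &= 3c\xi^2+15e\xi-4ac+q. \label{order2}
\end{align}
Here~$t_0 \neq 0$, and~$t_1 \neq 0$ because the cover is unramified at~$Q_i$. If~$b$ were zero, two
opposite roots of~$A$ would give the same value~$t_0$. Hence~$b \neq 0$.

Let~$\Delta = -4a^3-27b^2$ be the discriminant of~$A$. The three numbers~$A_x(\xi)$ have sum~$-3a$ and
product~$-\Delta$, and their inverses have sum~$0$. They are therefore the roots of
$X^3+3aX^2+\Delta$, and their squares are the roots of~$p$. Also, $\Delta/t_0$ is the squared
difference of the two roots of~$A$ other than~$\xi$. Thus
\begin{equation} \label{cubic}
p(t) = t^3 - (3at+\Delta)^2, \qquad \Delta/t_0 = -3\xi^2-4a.
\end{equation}

By~(\ref{kprime}) we have~$2y' = A_x-cy^2$, so~$4y'^2 = t_0+O(y^2)$, and~(\ref{ode}) becomes
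$$
t_0\,y\,(t_1+2t_2y)^2 = -\tfrac{18}{5}(1+y)\,p(t) + O(y^3).
$$
The coefficients of~$y$ and~$y^2$ give $t_0t_1 = -\frac{18}{5}p_t(t_0)$ and then
$3t_0t_2 = t_1\bigl(t_0 - \frac95 p_{tt}(t_0)\bigr)$. By~(\ref{order0}) and~(\ref{cubic}), these
relations read
\begin{align}
t_1 &= -\tfrac{18}{5}\left(3t_0-18a^2-6a\Delta/t_0\right)
     = -\tfrac{162}{5}\left(a\xi^2-3b\xi+a^2\right), \label{t1} \\
3t_2 &= -\tfrac{49}{5}\,t_1 + \tfrac{162}{5}\,a^2\,t_1/t_0. \label{t2}
\end{align}

Two quadratic polynomials that agree at the three roots of~$A$ are equal. By~(\ref{t1}), the left
side of~(\ref{order1}) is $\frac15(-459a\xi^2+567b\xi-279a^2)$. Comparing coefficients gives the
values of~$c$, $e$ and~$q$.

Next, by~(\ref{t2}), three times the left side of~(\ref{order2}) equals
$9t_0 - \frac45t_1 + \frac{162}{5}a^2t_1/t_0$, where
\begin{align*}
\frac{t_1}{t_0} &= \frac{162}{5\Delta}\,(a\xi^2-3b\xi+a^2)(3\xi^2+4a) \\
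&= \frac{162}{5\Delta}\,(4a^2\xi^2-6ab\xi+4a^3+9b^2).
\end{align*}
Comparing the coefficients of~$\xi$, we get
$$
-81\,b - \frac{1944}{25}\,b - \frac{6 \cdot 162^2}{25}\,\frac{a^3b}{\Delta} = 45\,e = -243\,b.
$$
Since~$b \neq 0$, this says that~$a^3/\Delta = 13/972$, that is, $1024a^3+351b^2 = 0$.
\end{proof}

{\bfseries\noindent The canonical model.}
We are still free to scale~$\Omega$. Replacing $(\Omega,dz,x)$ by
$(\lambda^{-4}\Omega,\lambda^{-2}dz,\lambda x)$ replaces~$(a,b)$ by~$(\lambda^2a,\lambda^3b)$. By
Proposition~\ref{constants} we may therefore assume that
$$
a = -39, \qquad b = -416.
$$
Then~$cx+e = \frac{351}{25}(160-17x)$ and~$R = 117(x^2+32x+13)$. Define~$v$ and~$\varphi$ by~$y = 5v/3$
and~$t = 1053(\varphi+4)$. Proposition~\ref{shape} now describes the cover as
\begin{equation} \label{model}
C := x^3-39x-416-39v^2(160-17x) = 0, \qquad \varphi+4 = \frac{3N}{(3+5v)^3},
\end{equation}
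where
$$
N = (1+23v)x^2 + 32(1-13v+20v^2)x + 13(1-49v-257v^2-591v^3).
$$
Up to a projective change of coordinates, this is the main result of~\cite{Hallouin}.

\begin{theo} \label{main}
The canonical model of~$\XX_0(2) \to \XX(1)$ descends to~$\QQ$, uniquely up to isomorphism. Over~$\QQ$,
the curve~$\XX_0(2)$ is the plane cubic~$\Psi(f,g) = 0$ and the cover is the
function~$\varphi = \Phi(f,g)$, where
\begin{align*}
\Psi = {}& f^3 - f^2g - f^2 - \tfrac{25}{84}fg + \tfrac{40}{147}f - \tfrac{625}{702}g^3
          + \tfrac{50}{441}g - \tfrac{640}{9261}, \\
\Phi = {}& -\tfrac{241129}{125}f^2g - \tfrac{36309}{125}f^2 + \tfrac{1715}{3}fg^2
          + \tfrac{22099}{30}fg - \tfrac{637}{200}f \\
        & - \tfrac{1715}{9}g^3 + \tfrac{1225}{36}g^2 - \tfrac{1708}{45}g - \tfrac{1301}{75}.
\end{align*}
The cover has degree~$9$ and geometric Galois group~$PSL_2(\FF_8)$. Its branch points
are~$\varphi = \infty$, of type~$3^3$, and the roots of $m(X) = X^3-X^2-992X-20736$, each of
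type~$2^4 \cdot 1$.
\end{theo}

\begin{proof}
Put~$s = 3+5v$ and make the invertible projective substitution
$$
f = \frac{80v}{21s}, \qquad g = -\frac{6x}{35s}.
$$
Expanding gives~$s^3\Psi = \frac{20}{4459}\,C$ and
\begin{align*}
75s^3(\Phi+4) = {}& 72x^3 + (4800v+75s)x^2 + (359936v^2-36080vs+488s^2)x \\
& - 316160v^2s - 910vs^2 - 1001s^3 \\
= {}& 225N + 72C.
\end{align*}
So the equations of the theorem are equivalent over~$\QQ$ to~(\ref{model}). Since
$\Delta = 36 \cdot 1053 \cdot 3a$, formula~(\ref{cubic}) gives
$$
p(t)/1053^3 = (\varphi+4)^3 - 13(\varphi+40)^2 = m(\varphi).
$$
Together with Proposition~\ref{involution}, this proves the theorem over~$\CC$.

To compare models we use, as in~\cite{Hallouin}, the absence of automorphisms. Consider a pair of
automorphisms of the two complex curves, compatible with the cover. The one of~$\XX(1)$ fixes~$\infty$
and permutes the roots of~$m$, so it fixes their mean. In the coordinate~$Z = 3\varphi-1$ it is thus of
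the form~$Z \mapsto \lambda Z$. As $27m(\varphi) = Z^3-8931Z-568802$, we get
$\lambda^2 = \lambda^3 = 1$, so~$\lambda = 1$. The automorphism of~$\XX_0(2)$ is then a deck
transformation. It fixes~$Q_1$, the only unramified point of its fiber, so it is trivial too.

Hence there is exactly one isomorphism over~$\CC$ between the cover~(\ref{model}) and the canonical
model. By~(C) both are defined over~$K$, so this isomorphism is invariant under~$\Aut(\CC/K)$, and is
defined over~$K$. The same argument over~$\QQ$ gives the uniqueness of the descent.
\end{proof}

The model~(\ref{model}) makes some further properties visible.

$\bullet$ The involution~$w_2$ is~$v \mapsto -v$. It is defined over~$\QQ$, and in Hallouin's coordinates
it is $(f,g) \mapsto \frac{8}{8-21f}\,(-f,g)$.

$\bullet$ The polynomials~$A$ and~$m(X-4) = X^3-13(X+36)^2$ are Eisenstein at~$13$. So~$Q_1,Q_2,Q_3$ form
one Galois orbit over~$\QQ$, and so do~$P_1,P_2,P_3$. The point~$P_0$ is rational, as is~$Q_0$, where
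$x = 160/17$ and~$v = \infty$.

$\bullet$ We have also found the accessory parameter of~$\Gamma(1)$. Indeed~(\ref{chain}) with~$z = u$
gives~$t = -16\{\tau,u\}$, so~$\tau$ is a ratio of two solutions of~$\chi_{uu} = t\chi/32$.
By~(\ref{ode}), this is the Lam\'e equation
$$
m\,\chi_{\varphi\varphi} + \tfrac12\,m_\varphi\,\chi_\varphi + \tfrac{5}{144}(\varphi+4)\,\chi = 0.
$$

\section{Three rational CM points on~$\XX(1)$} \label{s_CM}

Let~$L$ be a totally imaginary quadratic extension of~$K$. Its ring of integers embeds in~$\OO$,
because~$B$ is split at all finite places and its maximal orders are conjugate
\cite[Ch.~III]{Vigneras}. The fixed point in~$\HH$ of such an embedding gives a point of~$\XX(1)$ with
CM by~$L$. The point determines~$L$, since elements of~$B$ with a common fixed point in~$\HH$ commute.
In~\cite{Hallouin} the values below come from factoring a modular polynomial of bidegree~$(9,9)$ along
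the diagonal. They can also be read from~(\ref{model}).

\begin{prop}
The points of~$\XX(1)$ with CM by~$K(\sqrt{-3})$, $K(\sqrt{-2})$ and~$K(\sqrt{-7})$ are respectively
$\varphi = \infty$, $\varphi = -\frac{23549}{125}$ and~$\varphi = \frac{4752}{125}$.
\end{prop}

\begin{proof}
A point with CM by~$K(\sqrt{-3})$ is elliptic of order~$3$, so it is~$P_0$. The other elliptic points
have CM by~$K(\sqrt{-1})$, so in the two remaining cases the point is not elliptic.

Let~$\delta \in \OO$ be the image of~$\sqrt{-2}$ or of~$(1+\sqrt{-7})/2$. It has norm~$2$, so its
reduction modulo~$2$ has rank~$1$. By~(B), we may conjugate~$\delta$ by~$\OO^1$ so that the kernel of the
reduction is the first coordinate line. Let~$\tau_0$ be the fixed point of~$\delta$, and~$Q$ its image
on~$\XX_0(2)$.

If~$\delta^2 = -2$, the reduction is nilpotent, so~$\delta \in W$ and~$w_2$ fixes~$Q$. Thus~$Q = Q_0$,
where~(\ref{model}) gives $\varphi+4 = -3 \cdot 13 \cdot 591/125$.

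In the other case, (B) provides~$\gamma \in \OO^1$ with~$\gamma\delta \in W$. Therefore
$\varphi(w_2Q) = \varphi(Q)$, and the function $w_2^*\Omega/\Omega = (y-1)/(y+1)$ takes at~$Q$ the
value~$\mu^2$, where $\mu = (-3\pm\sqrt{-7})/4$ is the derivative of~$\delta$ at~$\tau_0$. This
gives~$y^2 = -9/7$, that is, $v^2 = -81/175$. With this value of~$v^2$ we have
$(3+5v)^3 = -\frac{540}{7}(1-v)$ and~$N = N_0+N_1v$, where
$$
N_0 = x^2-\tfrac{9248}{35}x+\tfrac{272896}{175}, \qquad N_1 = 23x^2-416x+\tfrac{510848}{175}.
$$
The condition~$\varphi(x,v) = \varphi(x,-v)$ means that~$N_0+N_1 = 0$. This equation and~$C = 0$ become
$$
(5x-52)(35x-628) = 0, \qquad (5x-52)(35x^2+364x-8320) = 0.
$$
Their only common root is~$x = 52/5$, whence $\varphi+4 = -\frac{7}{180}N_0 = \frac{5252}{125}$.
\end{proof}

\end{document}
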